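# Equivariant feasible resolutions of terminal threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a terminal threefold over a field of characteristic zero, with an action of an algebraic group $G$. We prove that $X$ is obtained from a smooth threefold by $G$-divisorial contractions to points, each of minimal discrepancy. Over $\mathbb C$ and for trivial $G$, this is a theorem of Hayakawa and J. A. Chen. We also prove that every sequence of extractions of minimal discrepancy at singular points terminates.

## 1. Introduction

The minimal model program simplifies a smooth projective variety by removing curves on which the canonical divisor is negative. For surfaces, its birational steps are blow-downs, and they preserve smoothness. In dimension three they are divisorial contractions and flips, and they create terminal singularities. It is natural to ask whether divisorial contractions alone produce every terminal singularity.

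Let $P$ be a singular point of index $r$ on a terminal threefold. The smallest discrepancy of a divisor over $P$ is $1/r$. A contraction of a prime divisor to $P$ with this discrepancy is called a *w-morphism*. Hayakawa [Hay] removed the points of index $r>1$ by w-morphisms, and J. A. Chen completed the resolution.

**Theorem 1.1** (Chen [Che1]). *Every complex terminal threefold singularity is resolved by a finite sequence of w-morphisms.*

Such a sequence is called a *feasible resolution*. Sequences of w-morphisms underlie the factorization of threefold flips and birational maps [CH, Che2], and the study of resolutions of minimal Picard number [HKC].

The proof of Theorem 1.1 selects a weighted blow-up for each normal form and descends through a hierarchy of singularity types. This leaves two problems.

First, the selected blow-ups are not canonical. They need not respect a group action, or be defined over a given field. Kollár [Kol] studied extractions over non-closed fields for several types of singularities, and already there the exceptional divisors can be geometrically reducible.

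Second, the proof does not say whether other choices also lead to a resolution. H.-K. Chen [HKC] showed that every w-morphism over a point of type $cA/r$ or $cAx/r$ lowers the minimal length of a feasible resolution.

We settle both problems. The terms in the statements are defined in §2.

**Theorem 1.2.** *Let $k$ be a field of characteristic zero, $G$ an algebraic group over $k$, and $X$ a terminal $G$-threefold over $k$. There is a sequence of $G$-divisorial contractions*
$$X_n\to\cdots\to X_1\to X_0=X$$
*with $X_n$ smooth. Each $X_{i+1}\to X_i$ is centred at an orbit of singular points and has discrepancy $1/r_i$, where $r_i$ is the index of these points.*

A *minimal extraction* is defined like a w-morphism, except that its exceptional divisor may be reducible.

**Theorem 1.3.** *Over an algebraically closed field of characteristic zero, there is no infinite sequence $X_0\leftarrow X_1\leftarrow\cdots$ of minimal extractions at singular points of terminal threefolds. In particular, every maximal sequence of w-morphisms is a feasible resolution.*

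Theorem 1.2 has the following consequences.

**Corollary 1.4.** *Let $G$ be a finite group. Every $G$-equivariant birational map between projective terminal $G$-threefolds over $k$ is a composition of $G$-divisorial contractions and their inverses.*

**Corollary 1.5.** *Let a connected algebraic group $G$ act on a complex terminal variety $X$ of any dimension. There is a closed invariant subset $Z\subset\operatorname{Sing}X$, of codimension at least four in $X$, such that $X\setminus Z$ is resolved by a sequence of $G$-divisorial contractions. If $\operatorname{Sing}X$ is a union of orbits of codimension three, then $Z$ is empty.*

We do not know whether $Z$ can always be taken empty.

To prove Theorem 1.3, we show that an invariant of Namikawa and Steenbrink [NS] does not increase under a minimal extraction. The obstruction is a second cohomology group of one-forms, which need not vanish. In §5 we deform the extraction and show that this group vanishes on the generic fibre. Combining this invariant with unobstructed deformations is an idea from the smoothing theory of [NS, Nam, San].

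In §6 we construct invariant minimal extractions, using Kawakita's method of applying the singular Riemann–Roch formula to an exceptional divisor [Kaw]. From Theorem 1.1 we use only the existence of one w-morphism at each singular point. Finally, §7 shows that reducible exceptional divisors cannot be avoided, and that the type of the singularity may be forced to go up.

## 2. The setup

### 2.1. Convention

Varieties are quasi-projective and geometrically integral. They are not assumed to be $\mathbb Q$-factorial. Unless stated otherwise, the ground field is algebraically closed of characteristic zero, and results over $\mathbb C$ are transferred by the Lefschetz principle.

For a prime divisor $F$ over $X$, we write $v_F$ for its valuation and $a(F,X)$ for its discrepancy. The smooth locus of $Y$ is $Y^\circ$. The sheaf of reflexive one-forms is $\Omega_Y^{[1]}$, and $\Omega_Y^{[1]}[D]$ is its reflexive twist by a Weil divisor $D$.

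In local statements, $X$ is an affine terminal threefold with a single singular point $P$, of index $r$ and with maximal ideal $\mathfrak m$. We put $U=X\setminus\{P\}$ and shrink $X$ when necessary.

### 2.2. Minimal extractions

**Definition 2.1.** A *minimal extraction* at $P$ is a projective birational morphism $f\colon Y\to X$, an isomorphism over $U$, such that:

1. $Y$ is terminal;
2. $E=f^{-1}(P)_{\rm red}$ is a divisor and $K_Y=f^*K_X+\frac1rE$;
3. $-E$ is $f$-ample.

Then $Y=\operatorname{Proj}\bigoplus_m I_m$, where $I_m=f_*\mathcal O_Y(-mE)$. These ideals are $\mathfrak m$-primary for $m>0$. Hence minimal extractions depend only on the completion of $X$ at $P$.

### 2.3. Equivariant divisorial contractions

**Definition 2.2.** Let $G$ be an algebraic group over a field $k$ of characteristic zero. A *$G$-divisorial contraction* is a projective birational $G$-morphism $f\colon Y\to X$ of terminal varieties such that:

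1. $-K_Y$ is $f$-ample;
2. the exceptional locus is a divisor, and $G(\bar k)\rtimes\operatorname{Gal}(\bar k/k)$ permutes its geometric components transitively.

If every invariant Weil divisor on $X$ is $\mathbb Q$-Cartier, then the same holds on $Y$, and $f$ has invariant relative Picard number one. In that case $f$ is a step of the equivariant minimal model program.

## 3. Preliminaries on terminal singularities

We refer to [Rei, §§3, 6, 10] for the facts recalled here. Analytically, $(X,P)$ is the quotient of a smooth or isolated cDV hypersurface point by $\mu_r$, acting freely outside the origin. Its small deformations are terminal. Every $\mathbb Q$-Cartier Weil divisor is locally a multiple of $K_X$, and its sheaf is Cohen–Macaulay.

### 3.1. Anticanonical sections

There is a divisor $S\in|-K_X|$ through $P$ with a Du Val singularity. By inversion of adjunction [KM98, Theorem 5.50], the pair $(X,S)$ is plt. It is canonical because $K_X+S$ is Cartier. Since $rS$ is Cartier, every divisor $F$ centred at $P$ satisfies
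$$\tfrac1r\,v_F(\mathfrak m)\le v_F(S)\le a(F,X).\tag{3.1}$$

Let $e(P)$ be the least number of exceptional curves in the minimal resolution of such an $S$.

**Lemma 3.1.** *Let $f$ be a minimal extraction. The strict transform $S_Y$ belongs to $|-K_Y|$. Moreover, $e(Q)<e(P)$ for every non-Gorenstein point $Q\in Y$.*

*Proof.* By (3.1), $f^*S=S_Y+\frac1rE$, so $K_Y+S_Y=f^*(K_X+S)$. Thus $S_Y$ is normal, and $S_Y\to S$ is a crepant partial resolution. It contracts at least one curve, because $S_Y$ is $f$-ample. Finally, $S_Y$ contains every point at which $K_Y$ is not Cartier. ∎

### 3.2. Baskets and Riemann–Roch

A terminal point of index $n>1$ deforms to a collection of cyclic quotient points, called its *basket*. If the point is not itself a cyclic quotient, there are two cases.

- For type $cAx/4$, the basket consists of one point of index $4$ and at least one point of index $2$.
- For the other types, it consists of at least two points of index $n$, all of the same type.

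Over a cyclic quotient point of index $n$, the divisors of discrepancy less than one have discrepancies $1/n,\dots,(n-1)/n$, and each value occurs once.

Let $D$ be a $\mathbb Q$-Cartier Weil divisor on a projective terminal threefold $Y$. Reid's formula reads
$$\chi(\mathcal O_Y(D))=\chi(\mathcal O_Y)+\tfrac1{12}D(D-K_Y)(2D-K_Y)+\tfrac1{12}D\cdot c_2+\sum_q c_q(D).\tag{3.2}$$
The sum is over the basket. If $q$ has type $\frac1n(1,-1,\beta)$ and $D\sim iK_Y$ at $q$, with $0\le i<n$, then
$$c_q(D)=-i\,\frac{n^2-1}{12n}+\sum_{j=1}^{i-1}\frac{\overline{\beta j}\,(n-\overline{\beta j})}{2n},$$
where the bar denotes the residue modulo $n$. In particular,
$$c_q(D)+c_q(-D)=-\frac{\overline{\beta i}\,(n-\overline{\beta i})}{2n}.\tag{3.3}$$

### 3.3. A functorial resolution

Reduced excellent schemes over $\mathbb Q$ have a desingularization by blow-ups over the singular locus that is compatible with all regular morphisms [Tem]. Apply it to the blow-up of $P$, and call the result $\pi\colon W\to X$.

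Every ring automorphism of $\mathcal O_{X,P}$ lifts to $W$ over this local ring. The fibre $\pi^{-1}(P)$ is the support of the effective divisor $K_W-\pi^*K_X$. Hence every divisor centred at $P$ with discrepancy at most one appears on $W$.

**Lemma 3.2.** *Let $f\colon Y\to X$ be a minimal extraction. Every derivation $D$ of $R=\mathcal O(X)$ extends to a derivation of $\mathcal O_Y$, even if $D$ is nonzero on the ground field.*

*Proof.* The ring $R[[t]]$ is excellent [Val], and $R\to R[[t]]$ is regular. The automorphism $\exp(tD)$ of $R[[t]]$ preserves $\mathfrak m[[t]]$, which is the ideal of the singular locus. By functoriality it lifts to $W\times_R R[[t]]$.

The lift is the identity modulo $t$. It therefore preserves the pull-back of each exceptional prime divisor $F$ of $W$. The valuation of this pull-back sends $\sum g_jt^j$ to $\min_j v_F(g_j)$. So $v_F(Dg)\ge v_F(g)$ for all $g\in R$. Thus $D$ preserves every $I_m$ and acts on their Proj. ∎

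## 4. Preliminaries on one-forms and deformations

In §§4 and 5 we work over $\mathbb C$.

### 4.1. The Namikawa–Steenbrink invariant

Let $f\colon Y\to X$ be projective and birational, with $Y$ terminal. Assume that $f$ is an isomorphism over $U$, and let $E$ be the fibre over $P$. Reflexive forms on a klt variety extend to any resolution [GKKP], so $f_*\Omega_Y^{[1]}=\Omega_X^{[1]}$. For $i=1,2$, put
$$H^i(f)=H^i(Y,\Omega^{[1]}_Y),\qquad h^i(f)=\dim H^i(f),\qquad \rho(f)=\dim H^2(E,\mathbb Q).$$

By a *formal line bundle* we mean a line bundle on $Y\times_X\operatorname{Spec}\widehat{\mathcal O}_{X,P}$. It has a Chern class in $H^1(f)$. Since $R^if_*\mathcal O_Y=0$ for $i>0$, the formal line bundles form the group $H^2(E,\mathbb Z)$, and the numerically trivial ones are torsion [KM92, §12.1].

**Lemma 4.1.** *The Chern classes span a subspace of $H^1(f)$ of dimension $\rho(f)$. Its intersection with $\mathfrak mH^1(f)$ is zero.*

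*Proof.* Let $C$ be a curve over $P$ in a resolution of $Y$. Pulling back to the normalization of $C$ gives a linear form on $H^1(f)$. It vanishes on $\mathfrak mH^1(f)$ and sends $c_1(L)$ to $L\cdot C$. These intersection numbers separate the elements of $H^2(E,\mathbb C)$. ∎

When $f$ is a resolution, set
$$b(P)=h^1(f)-\rho(f)\ge0.$$
This number does not depend on the resolution. For a singular cDV point, it vanishes exactly when the point is an ordinary double point [NS, §2]. We put $b=0$ at smooth points.

**Lemma 4.2.** *For a minimal extraction $f$,*
$$\sum_{Q\in Y}b(Q)\le b(P)-\bigl(h^1(f)-h^2(f)-\rho(f)\bigr).$$

*Proof.* Let $g\colon V\to Y$ be a projective resolution that is an isomorphism over $Y^\circ$. The Leray spectral sequences give exact sequences
$$0\to H^1(f)\to H^1(f\circ g)\to\bigoplus_Q(R^1g_*\Omega^1_V)_Q\to H^2(f),$$
$$0\to H^2(E,\mathbb Q)\to H^2(g^{-1}E,\mathbb Q)\to\bigoplus_QH^2(g^{-1}Q,\mathbb Q).$$
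The second uses $R^1g_*\mathbb Q=0$, which holds because $Y$ has rational singularities. Comparing dimensions gives the inequality. ∎

### 4.2. Unobstructedness

Let $f\colon Y\to X$ be a minimal extraction. Let $\mathfrak Y$ be the stack defined by the local index-one covers of $Y$. It is a local complete intersection. Its deformations are the $\mathbb Q$-Gorenstein deformations of $Y$. Their tangent and obstruction spaces are $T^1_Y$ and $T^2_Y$, where
$$T^i_Y=\operatorname{Ext}^i(\Omega^1_{\mathfrak Y},\mathcal O_{\mathfrak Y})$$
(see [Ill] and [Hac, §3]).

The sheaf $\Omega^1_{\mathfrak Y}$ has local projective dimension at most one. It is reflexive, since the singularities are isolated and of dimension three. Duality for $\mathfrak Y\to Y$ therefore gives
$$T^i_Y=\operatorname{Ext}^i(\Omega_Y^{[1]}[K_Y],\omega_Y).$$

As $\omega_Y$ has depth three, removing finitely many points does not change $\operatorname{Ext}^1(-,\omega_Y)$. Hence $T^1_Y=H^1(Y^\circ,T_Y)$. Similarly, $T^1_X=H^1(U,T_X)$.

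The next lemma is a local counterpart of unobstructedness for terminal Fano threefolds [Nam, San].

**Lemma 4.3.** *We have $T^i_Y=0$ for $i\ge2$.*

*Proof.* The fibres of $f$ have dimension at most two. The only higher local Ext sheaf is in degree one and has finite support. This proves the case $i\ge3$.

For $i=2$, compactify $X$ without adding singularities, and extend $f$ to $\bar Y\to\bar X$. Let $H$ be ample on $\bar X$. For $n\gg0$, the divisor $L=-K_{\bar Y}+nf^*H$ is ample.

Take the cyclic cover $p\colon Z\to\bar Y$ defined by a general member of a very ample multiple of $L$. The branch divisor is smooth and avoids the singular points. Thus $Z$ is terminal, and $p^*L$ is ample and Cartier.

For a projective log canonical threefold $Z$ and an ample line bundle $A$, one has $H^1(Z,\Omega_Z^{[1]}\otimes A^{-1})=0$ [GKP, §4]. Apply this to $A=\mathcal O_Z(p^*L)$ and take invariants. We get $H^1(\bar Y,\Omega_{\bar Y}^{[1]}[-L])=0$. By Serre duality,
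$$\operatorname{Ext}^2(\Omega_{\bar Y}^{[1]}[-L],\omega_{\bar Y})=0.$$
For $n\gg0$, Serre vanishing on $\bar X$ identifies this group with $T^2_Y$. ∎

## 5. The generic deformation

Fix a minimal extraction $f\colon Y\to X$. The aim of this section is the following inequality.

**Proposition 5.1.** *We have $h^1(f)-h^2(f)\ge\rho(f)$. If $r=1$ and equality holds, then $P$ is an ordinary double point.*

### 5.1. Construction of the family

The statement depends only on the completion at $P$. By finite determinacy, we may take $X$ to be an open subset of $\{\varphi=0\}/\mu_r$, with $\varphi$ a semi-invariant polynomial.

Let $B=\mathbb C[[y_1,\dots,y_s]]$, where $s=\dim T_Y^1$. Let $\mathfrak n$ be its maximal ideal and put $B_n=B/\mathfrak n^{n+1}$. By Lemma 4.3, there are compatible $\mathbb Q$-Gorenstein deformations $Y_n$ over $B_n$ whose Kodaira–Spencer map is bijective. We algebraize them in three steps.

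**Step 1: the target.** Since $H^1(Y,\mathcal O_Y)=0$, the scheme $X_n=\operatorname{Spec}H^0(\mathcal O_{Y_n})$ is a flat deformation of $X$. It agrees with $Y_n$ over $U$.

The index-one cover of $X$ has depth three, so deformations of $X$ lift to it [Sch]. They are therefore induced by the versal family of semi-invariant perturbations of $\varphi$. Hence the $X_n$ are the reductions of a flat affine $B$-scheme $\mathcal X$ of finite type, with $\omega_{\mathcal X/B}^{[r]}$ trivial. After removing a closed set disjoint from $X$, we may assume that the non-smooth locus of $\mathcal X/B$ is finite over $B$.

**Step 2: the blow-up.** Choose $\ell$ sufficiently divisible, so that $r\ell K_Y$ is Cartier and $I_{\ell m}=I_\ell^m$ for all $m$. Put $L_n=\omega_{Y_n/B_n}^{[-r\ell]}$.

Kawamata–Viehweg vanishing gives $H^1(Y,L_0^m)=0$ for $m\ge0$. So $H^0(Y_n,L_n^m)$ is flat over $B_n$, with reduction $I_\ell^m$. Restriction to $U$ and the trivialization of $\omega^{[r]}_{\mathcal X/B}$ identify it with an ideal $J_{m,n}\subset\mathcal O(X_n)$. The quotient by this ideal is finite and flat over $B_n$. By Nakayama's lemma, $J_{m,n}=J_{1,n}^m$.

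The ring $\varprojlim_n\mathcal O(X_n)/J_{1,n}$ is a finite free $B$-module and a quotient of $\mathcal O(\mathcal X)$. Let $\mathcal I$ be the kernel. Each $\mathcal O(\mathcal X)/\mathcal I^m$ is finite over $B$ with flat reductions, hence flat. Thus
$$\mathcal Y=\operatorname{Bl}_{\mathcal I}\mathcal X$$
is flat over $B$, with reductions $Y_n$. The divisor $\mathcal E$ defined by $\mathcal I\mathcal O_{\mathcal Y}$ is flat and projective over $B$, and $\mathcal E|_Y=\ell E$.

Every non-smooth point of $\mathcal Y/B$ specializes to a point of $Y$. There the completed local ring is that of the formal family. Consequently the fibres of $\mathcal Y/B$ are terminal, and their index-one covers form flat families of hypersurfaces. In particular, $\Omega^{[1]}_{\mathcal Y/B}$ is flat over $B$ and commutes with base change, because locally it is the invariant part of the relative differentials of such a family. The same holds for $\mathcal X$.

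**Step 3: the generic fibre.** We claim that
$$r\ell\,K_{\mathcal Y/\mathcal X}=\mathcal E.$$
Every component of $\mathcal E$ contains the generic point of some component of $E$, and $\mathcal Y/B$ is smooth at that point. By construction, the local equations of the two sides agree there up to a unit, modulo every power of $\mathfrak n$. Krull's intersection theorem proves the claim.

Let $\Bbbk$ be an algebraic closure of $\operatorname{Frac}B$, and let $f'\colon Y'\to X'$ be the fibre over $\Bbbk$. This field is abstractly isomorphic to $\mathbb C$, so §4 applies to it.

Since $\mathcal E|_Y=\ell E$, each component of $\mathcal E$ has multiplicity at most $\ell$. So each $f'$-exceptional divisor has discrepancy at most $1/r$. Its centre is a closed point whose index divides $r$. That point must therefore be singular of index $r$, and the discrepancy equals $1/r$. Thus $f'$ is a minimal extraction at each point of a finite nonempty set $\Sigma\subset X'$. We write $H^i(f')$ for the direct sum of the corresponding groups over $\Sigma$.

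### 5.2. Vanishing on the generic fibre

Fix $P'\in\Sigma$. In this subsection we shrink $X'$ around $P'$, and put $U'=X'\setminus\{P'\}$ and $E'=f'^{-1}(P')_{\rm red}$.

A derivation $D$ of $\Bbbk$ has a Kodaira–Spencer class $\kappa(D)\in T^1_{Y'}$. It is the obstruction to extending $D$ to a derivation of $\mathcal O_{Y'^\circ}$.

**Lemma 5.2.** *Every element of $T^1_{Y'}$ has the form $\kappa(D)$, and $H^2(f')=0$.*

*Proof.* Consider $R\operatorname{Hom}(\Omega^1,\mathcal O)$ on the stack of index-one covers of $\mathcal Y$, with differentials relative to $B$. This complex commutes with derived base change. Its cohomology modules $\mathcal T^i$ are finite over $B$ for $i\ge1$.

By Lemma 4.3 and Nakayama's lemma, $\mathcal T^i=0$ for $i\ge2$ and $\mathcal T^1\otimes_B\mathbb C=T^1_Y$. Hence the classes $\kappa(\partial/\partial y_j)$ generate $\mathcal T^1$. Derivations extend uniquely to $\Bbbk$, and $\kappa$ is $\Bbbk$-linear. This proves the first assertion.

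Suppose that $\kappa(D)$ restricts to zero on $U'$. Then $D$ extends to $\mathcal O(U')=\mathcal O(X')$. By Lemma 3.2 it extends to $Y'$, so $\kappa(D)=0$. Thus $H^1(Y'^\circ,T)\to H^1(U',T)$ is injective. The same lemma shows that $H^0(Y'^\circ,T)\to H^0(U',T)$ is surjective. Therefore
$$H^1_{E'}(Y'^\circ,T)=0.$$

For a vector bundle $\mathcal F$ on $Y'^\circ$, the group $H^1_{E'}(\mathcal F)$ is the space of sections of $\mathcal F(*E')/\mathcal F$. Lemma 3.1 provides a section of $-K_{Y'}$ that vanishes on no component of $E'$. Multiplication by it sends $\Omega^2=T\otimes\omega$ into $T$, and is injective on these sheaves of polar parts. Hence $H^1_{E'}(Y'^\circ,\Omega^2)=0$.

By local and Grothendieck duality,
$$H^2(f')^\vee=\operatorname{Ext}^1_{E'}(\Omega^{[1]}_{Y'},\omega_{Y'}).$$
Since $\omega_{Y'}$ has depth three, the right-hand side equals $H^1_{E'}(Y'^\circ,\Omega^2)=0$. ∎

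### 5.3. Proof of Proposition 5.1

Write $h^i=h^i(f)$ and $\rho=\rho(f)$.

**Step 1: the inequality.** Sections of $\Omega^{[1]}_{\mathcal X/B}$ pull back to sections of $\Omega^{[1]}_{\mathcal Y/B}$. Indeed, regularity can be checked at the generic points of $\mathcal E$. These lie on the generic fibre, where the extension theorem applies. Let $\mathcal C$ be the cone of
$$\Gamma(\mathcal X,\Omega^{[1]}_{\mathcal X/B})\to R\Gamma(\mathcal Y,\Omega^{[1]}_{\mathcal Y/B}).$$

Both sheaves are flat over $B$, and the cohomology of $\mathcal C$ is finite over $B$. So $\mathcal C$ is perfect and commutes with base change. Its closed fibre has cohomology $H^1(f)$ and $H^2(f)$ only. It is therefore represented by a complex
$$B^{h^1}\xrightarrow{\ d\ }B^{h^2},\qquad d\equiv0\pmod{\mathfrak n},$$
in degrees one and two. By Lemma 5.2, $d\otimes\Bbbk$ is surjective. Thus $\dim H^1(f')=h^1-h^2$.

Choose $\rho$ formal line bundles on $Y$ with independent Chern classes. Since $H^2(Y,\mathcal O_Y)=0$, they extend to all infinitesimal orders. By Grothendieck's existence theorem, they extend to $\mathcal Y\times_{\mathcal X}\operatorname{Spec}\widehat{\mathcal O}_{\mathcal X,P}$.

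This base change does not alter $H^1(\mathcal C)$, which is finite over $B$. We obtain $\rho$ Chern classes in $\ker d\subset B^{h^1}$. They are independent modulo $\mathfrak n$, hence independent over $\Bbbk$. This proves $h^1-h^2\ge\rho$.

**Step 2: the generic fibre in the equality case.** Assume that $r=1$ and $h^1-h^2=\rho$. Then $H^1(f')$ is spanned by Chern classes. Work near a point $P'\in\Sigma$, with maximal ideal $\mathfrak m'$. By Lemma 4.1, $\mathfrak m'H^1(f')=0$.

Apply $R\operatorname{Hom}(-,\omega_{X'})$ to the triangle
$$\Omega^1_{X'}\to Rf'_*\Omega^{[1]}_{Y'}\to H^1(f')[-1].$$
After trivializing $\omega_{X'}$, we obtain an exact sequence
$$H^1(Y'^\circ,\Omega^2)\to T^1_{X'}\to \operatorname{Ext}^3(H^1(f'),\omega_{X'}).$$
The last term is killed by $\mathfrak m'$, so the image of the first map contains $\mathfrak m'T^1_{X'}$. On $Y'^\circ$ we have $\Omega^2=T(E')$, and multiplication by $\mathfrak m'$ sends this sheaf into $T$. Hence
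$$\mathfrak m'^2\,T^1_{X'}\subset\operatorname{im}(T^1_{Y'}\to T^1_{X'}).\tag{5.1}$$

By the splitting lemma, $X'$ has a formal equation $x_1^2+\dots+x_{4-c}^2+\psi$, where $\psi$ has order at least three in the remaining $c$ variables. Up to sign, the image of $\kappa(D)$ in $T^1_{X'}$ is obtained by applying $D$ to the coefficients of this equation. It therefore lies in $\mathfrak m'^3T^1_{X'}$. By Lemma 5.2, (5.1) and Nakayama's lemma,
$$\mathfrak m'^2T^1_{X'}=0.$$

Now $T^1_{X'}$ is the quotient of a power series ring in $c$ variables by $\psi$ and its $c$ partial derivatives. The quadratic parts of these derivatives must span all quadrics, so $c(c+1)/2\le c$. Thus $c\le1$, and $P'$ has equation
$$xy+z^2+w^j=0,\qquad j\in\{2,3\}.$$

In both cases the blow-up of $P'$ is smooth, with a prime exceptional divisor. This is then the only divisor of discrepancy one over $P'$, so $f'$ is that blow-up. Since $H^1(f')$ is spanned by Chern classes, $b(P')=0$. Hence $P'$ is an ordinary double point, and it contributes $2$ to $\dim H^1(f')$.

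**Step 3: specialization.** For $m\gg0$, flatness gives
$$\operatorname{length}(\mathcal O_X/I_{\ell m})=\sum_{P'\in\Sigma}\operatorname{length}(\mathcal O_{X',P'}/\mathfrak m'^{\ell m}).$$
Each summand equals $\operatorname{length}(\mathcal O_X/\mathfrak m^{\ell m})$, since all threefold hypersurface double points have the same Hilbert–Samuel function. But $\mathfrak m^{\ell m}\subset I_{\ell m}$. So $\Sigma$ is a single point and $I_{\ell m}=\mathfrak m^{\ell m}$.

Thus $f$ is the blow-up of $P$, and $\rho=h^1-h^2=2$. A quadric in $\mathbb P^3$ with second Betti number two is smooth. Therefore $P$ is an ordinary double point. ∎

## 6. Proof of Theorems 1.2 and 1.3

### 6.1. Termination

*Proof of Theorem 1.3.* An infinite sequence is defined over a countable field, so we may work over $\mathbb C$. Each $X_i$ has finitely many singular points. By König's lemma, there are singular points $P_0,P_1,\dots$ such that $P_{i+1}$ lies on the exceptional divisor of a minimal extraction at $P_i$.

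No $P_i$ is an ordinary double point, since the only minimal extraction at such a point is its blow-up, which is smooth. By Lemma 4.2 and Proposition 5.1,
$$0\le b(P_{i+1})\le b(P_i),$$
and the second inequality is strict when $P_i$ is Gorenstein. So $P_i$ is non-Gorenstein for all large $i$. Lemma 3.1 then gives $e(P_{i+1})<e(P_i)$ for all large $i$, which is impossible. ∎

### 6.2. Invariant extractions

Let $\Gamma$ be a group of ring automorphisms of $\mathcal O_{X,P}$ that preserve the ground field, not necessarily pointwise. The first lemma adapts the construction of extremal extractions in [Cor].

**Lemma 6.1.** *There are an integer $a\ge1$ and a projective birational morphism $f\colon Y\to X$, an isomorphism over $U$, such that:*

1. *$Y$ is terminal, $E=f^{-1}(P)_{\rm red}$ is a divisor, and $-E$ is $f$-ample;*
2. *the components of $E$ form one $\Gamma$-orbit;*
3. *$K_Y=f^*K_X+\frac arE$, and $v_F(\mathfrak m)=a$ for each component $F$ of $E$.*

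*Proof.* Take $\pi\colon W\to X$ as in §3.3. Let $F_i$ be its exceptional divisors, and put $a_i=a(F_i,X)$ and $z_i=v_{F_i}(\mathfrak m)$. By (3.1), $a_i/z_i\ge1/r$. Equality holds for the divisors of discrepancy $1/r$, which exist by Theorem 1.1.

The divisor $-\sum z_iF_i$ is $\pi$-nef, and there is an invariant $\pi$-ample exceptional divisor. We can therefore choose a general invariant $\mathbb Q$-divisor $N=\sum n_iF_i$, close to $\sum z_iF_i$, with $-N$ ample over $X$. Then $t=\min a_i/n_i$ is attained on exactly one orbit $\mathcal S$. On this orbit $ra_i=z_i$, and we call this integer $a$.

Choose a general effective $\Delta\sim_{\mathbb Q}-tN$ such that $(W,\Delta)$ is terminal and klt. Put $\Delta_X=\pi_*\Delta$. Then
$$K_W+\Delta=\pi^*(K_X+\Delta_X)+\sum(a_i-tn_i)F_i.$$
So $(X,\Delta_X)$ is klt. The divisors in $\mathcal S$ have discrepancy zero for this pair, and all other exceptional divisors have positive discrepancy.

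By [BCHM, Corollary 1.4.3], there is a $\mathbb Q$-factorial model $\tilde Y\to X$ that extracts exactly $\mathcal S$. Let $\tilde E$ be the sum of these divisors. Add to the crepant boundary a small effective divisor that is $\mathbb Q$-linearly equivalent to $-\varepsilon\tilde E$. By [BCHM, Theorem 1.2], the resulting klt pair has a log canonical model over $X$, namely
$$Y=\operatorname{Proj}\bigoplus_m\{g: v_F(g)\ge m\text{ for all }F\in\mathcal S\}.$$

The image $E$ of $\tilde E$ is nonzero, and $-E$ is ample over $X$. The graded algebra is $\Gamma$-invariant, so $E$ contains the whole orbit. This gives (2) and (3). Finally, a divisor $F$ exceptional over $Y$ does not belong to $\mathcal S$, so $a(F,Y)\ge a(F,X,\Delta_X)>0$. ∎

**Lemma 6.2.** *If $a\ge2$ in Lemma 6.1, then $\Gamma$ fixes every divisor of discrepancy $1/r$ over $P$.*

*Proof.* **Step 1.** Compactify $X$ without adding singularities, and put $\chi_j=\chi(\mathcal O_Y(jE))-\chi(\mathcal O_Y)$. We claim that
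$$(\chi_{-2},\chi_{-1},\chi_0,\chi_1,\chi_2)=(-1,-1,0,0,0).\tag{6.1}$$

For $j=1,2$, the sheaves $\mathcal O_Y(-jE)$ and $\mathcal O_Y(K_Y-jE)$ have no higher direct images, by Kawamata–Viehweg vanishing. The direct image of the first is $\mathfrak m$, because $a\ge2$. This gives $\chi_{-j}=-1$.

Let $T$ be the divisor of a local section of $\omega_X$, and take $S$ as in §3.1. The divisor $S+T$ is Cartier and contains $P$. Along a component $F$ of $E$, the section therefore vanishes to order
$$\tfrac ar+v_F(T)\ge v_F(S+T)\ge a\ge2.$$
Hence $f_*\mathcal O_Y(K_Y-jE)=\omega_X$. Serre duality gives $\chi_j=0$.

**Step 2.** For a basket point $q$ of $Y$ of type $\frac1{n_q}(1,-1,\beta)$, with $E\sim iK_Y$ at $q$, put
$$w_q=\min(\overline{\beta i},\,n_q-\overline{\beta i}).$$
Let $\delta=K_Y\cdot E^2=\frac arE^3>0$. Computing $\chi_1+\chi_{-1}$ and $\chi_2+\chi_{-2}$ by (3.2) and (3.3), we get
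$$1=\frac\delta2+\sum_q\frac{w_q(n_q-w_q)}{2n_q},\qquad 1=2\delta+\sum_q\frac{w_q(n_q-2w_q)}{n_q}.$$
Eliminating $\delta$ gives
$$\sum_qw_q=3.\tag{6.2}$$

Computing $\chi_1-3\chi_0+3\chi_{-1}-\chi_{-2}$ gives
$$E^3=-2+\sum_q\gamma_q,\qquad\gamma_q=c_q(-2E)-c_q(E)-3c_q(-E).\tag{6.3}$$
If $w_q=0$, then $\gamma_q=0$. If $w_q=1$ and $n_q\le4$, then $E\sim\pm K_Y$ at $q$, and the values are as follows.

| $n_q$ | $c_q(K_Y),\dots,c_q((n_q-1)K_Y)$ | $\gamma_q$ |
|---|---|---|
| $2$ | $-1/8$ | $1/2$ |
| $3$ | $-2/9,\ -1/9$ | $1/3$ or $2/3$ |
| $4$ | $-5/16,\ -1/4,\ -1/16$ | $1/4$ or $3/4$ |

**Step 3.** Let $F$ be a divisor of discrepancy $1/r$ over $P$, and suppose that $\Gamma$ moves it. It is exceptional over $Y$, and
$$\tfrac1r=a(F,Y)+\tfrac ar\,v_F(E).$$
So $a(F,Y)<1$ and $0<v_F(E)<1/2$. The centre of $F$ is thus a non-Gorenstein point $Q$, at which $E$ has Cartier index at least three.

If $Q$ were a cyclic quotient point fixed by $\Gamma$, then $F$ would be determined by its discrepancy, and hence fixed. So either $\Gamma$ moves $Q$, or $Q$ is not a cyclic quotient. By §3.2, the basket of $Y$ then contains one of the following:

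- two points with the same index $n_q\ge3$ and the same $w_q\ge1$;
- points of indices $4$ and $2$, both with $w_q=1$.

In either case, (6.2) shows that exactly three basket points have $w_q\ne0$, and each of them has $w_q=1$. Their indices satisfy $\sum1/n_q-1=\delta>0$. They are therefore $(3,3,2)$, $(4,2,2)$ or $(4,2,3)$.

The table bounds $\sum\gamma_q$ by $11/6$, $7/4$ and $23/12$, respectively. By (6.3) we get $E^3<0$, a contradiction. ∎

### 6.3. Conclusion

*Proof of Theorem 1.2.* The group $G(\bar k)\rtimes\operatorname{Gal}(\bar k/k)$ acts on $X_{\bar k}$. Choose a singular point $P$, and let $\Gamma$ be its stabilizer.

There is a minimal extraction at $P$ whose exceptional components form one $\Gamma$-orbit. If $a=1$, Lemma 6.1 provides it. If $a\ge2$, take a w-morphism from Theorem 1.1; its exceptional divisor is invariant by Lemma 6.2.

Transport this extraction to the other points in the orbit of $P$. For sufficiently divisible $m$, the ideals $I_m$ at these points define an invariant ideal sheaf on $X_{\bar k}$. It descends to $k$. It is $G$-invariant, because $G$ is smooth. Its blow-up is a $G$-divisorial contraction of discrepancy $1/r$.

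Repeat as long as a singular point remains. Over $\bar k$, each step is a finite sequence of minimal extractions, so the process ends by Theorem 1.3. ∎

*Proof of Corollary 1.4.* By Theorem 1.2, we may assume that both threefolds are smooth. Weak factorization holds equivariantly and over $k$ [AKMW, §0.3]. It writes the map as a composition of blow-ups and blow-downs with smooth invariant centres. Split each centre into orbits of geometric components. The blow-up of one orbit of codimension at least two is a $G$-divisorial contraction. ∎

In the next proof we reduce to a threefold and conclude by homogeneity, as Boissière and Floris [BF] do for orbits of codimension three in the smooth locus.

*Proof of Corollary 1.5.* The singular locus has codimension at least three. Let $\eta$ be a singular point of codimension three. Then $\mathcal O_{X,\eta}$ is the local ring of a closed point of a terminal threefold over a field of transcendence degree $\dim X-3$ over $\mathbb C$. Apply Theorem 1.2 over that field, with the trivial group.

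The first step blows up an ideal $\{v_F\ge m\}$, where $F$ is a prime divisor centred at $\eta$ with discrepancy at most one. There are finitely many such divisors, so the connected group $G$ fixes $F$. Blow up the corresponding invariant ideal sheaf on $X$. This is a divisorial contraction over an invariant open set, whose complement is a proper closed subset of $\overline{\{\eta\}}$. Remove that complement.

Treat the later steps, and the other points $\eta$, in the same way. Finally, remove from $X$ the image of the remaining singular locus. The union $Z$ of the removed sets is closed, invariant and contained in $\operatorname{Sing}X$. It contains no point of codimension three. If $\operatorname{Sing}X$ is a union of orbits of codimension three, this forces $Z=\emptyset$. ∎

## 7. A counter-example

Theorem 1.2 becomes false if the exceptional divisors are required to be geometrically irreducible. Consider the real threefold
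$$X=\{x^2+y^2+z^3+t^6=0\}\subset\mathbb A^4_{\mathbb R},$$
which has a $cA_2$ point $P$ at the origin.

**Proposition 7.1.** *No w-morphism at $P$ is defined over $\mathbb R$. The only minimal extraction at $P$ defined over $\mathbb R$ has a point of type $cA_3$.*

*Proof.* Let $f\colon Y\to X$ be the blow-up of $P$. Its exceptional divisor $E=\{x^2+y^2=0\}\subset\mathbb P^3$ is a pair of conjugate planes, and $K_Y=f^*K_X+E$. The only singular point of $Y$ is the origin of the $t$-chart, where the equation is
$$x^2+y^2+t(z^3+t^3)=0.$$
This is an isolated $cA_3$ point, so $Y$ is terminal and Gorenstein.

Since $E$ is Cartier, every other divisor over $P$ has discrepancy at least two. The two planes are therefore the only divisors of discrepancy one. A minimal extraction defined over $\mathbb R$ must extract both, so it equals $f$. ∎

Thus induction on the singularity type, as in [Che1], does not carry over directly. The resolution is nevertheless completed in two more steps. The blow-up of the $cA_3$ point with weights $(2,2,1,1)$ leaves two conjugate points of type $\frac12(1,1,1)$. Blowing up this pair gives a smooth threefold.

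## References

[AKMW] D. Abramovich, K. Karu, K. Matsuki, J. Włodarczyk, *Torification and factorization of birational maps*, J. Amer. Math. Soc. 15 (2002).

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BF] S. Boissière, E. Floris, *Divisorial contractions to codimension three orbits*, Épijournal Géom. Algébrique 5 (2021).

[CH] J. A. Chen, C. Hacon, *Factoring 3-fold flips and divisorial contractions to curves*, J. reine angew. Math. 657 (2011).

[Che1] J. A. Chen, *Explicit resolution of three dimensional terminal singularities*, arXiv:1310.6445.

[Che2] J. A. Chen, *Birational maps of 3-folds*, arXiv:1304.5949.

[Cor] A. Corti, *Factoring birational maps of threefolds after Sarkisov*, J. Algebraic Geom. 4 (1995).

[GKKP] D. Greb, S. Kebekus, S. Kovács, T. Peternell, *Differential forms on log canonical spaces*, Publ. Math. IHÉS 114 (2011).

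[GKP] D. Greb, S. Kebekus, T. Peternell, *Reflexive differential forms on singular spaces – Geometry and cohomology*, J. reine angew. Math. 697 (2014).

[Hac] P. Hacking, *Compact moduli of plane curves*, Duke Math. J. 124 (2004).

[Hay] T. Hayakawa, *Blowing ups of 3-dimensional terminal singularities*, I and II, Publ. RIMS 35 (1999) and 36 (2000).

[HKC] H.-K. Chen, *Minimal resolutions of threefolds*, arXiv:2304.08760.

[Ill] L. Illusie, *Complexe cotangent et déformations I*, Lecture Notes in Math. 239, Springer, 1971.

[Kaw] M. Kawakita, *Divisorial contractions in dimension three which contract divisors to smooth points*, Invent. Math. 145 (2001).

[KM92] J. Kollár, S. Mori, *Classification of three-dimensional flips*, J. Amer. Math. Soc. 5 (1992).

[KM98] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.

[Kol] J. Kollár, *Real algebraic threefolds II. Minimal model program*, J. Amer. Math. Soc. 12 (1999).

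[Nam] Y. Namikawa, *Smoothing Fano 3-folds*, J. Algebraic Geom. 6 (1997).

[NS] Y. Namikawa, J. Steenbrink, *Global smoothing of Calabi–Yau threefolds*, Invent. Math. 122 (1995).

[Rei] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. 46 (1987).

[San] T. Sano, *On deformations of $\mathbb Q$-Fano threefolds*, arXiv:1203.6323.

[Sch] M. Schlessinger, *Rigidity of quotient singularities*, Invent. Math. 14 (1971).

[Tem] M. Temkin, *Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case*, Duke Math. J. 161 (2012).

[Val] P. Valabrega, *On the excellent property for power series rings over polynomial rings*, J. Math. Kyoto Univ. 15 (1975).
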